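# Robust MDPs Beyond Rectangularity: A Sharp Threshold for Confidence Regions and a Dichotomy Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Likelihood regions and confidence ellipsoids are the natural uncertainty sets for a Markov decision process estimated from data. They are non-rectangular, so dynamic programming does not solve the resulting robust MDPs (RMDPs), and the general guarantee claimed for projected subgradient descent (PSD) was recently refuted. We show that these RMDPs are **solvable in polynomial time above a sharp sample-size threshold**. For a likelihood region of level $\delta$, it suffices to observe each possible transition $O(\delta\Lambda)$ times, where $\Lambda=\min\{|\mathcal S|,\tilde O((1-\gamma)^{-1/2})\}$. Subgradient dominance and strong duality then hold, worst cases are efficiently computable, and PSD finds an $\varepsilon$-optimal policy. With fewer observations by an absolute constant factor, suboptimal local minima appear and approximation is NP-hard. We also classify all families of uncertainty sets built from independent blocks. Either the family is equivalent to a rectangular one, or its transitions are known, or two blocks already produce suboptimal local minima and NP-hardness.

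## 1 Introduction

A transition kernel estimated from data comes with a confidence region that couples all states. If transition $e=(s,a,s')$ was observed $n_e$ times and $\hat P$ is the empirical kernel, the likelihood region is

$$
\Big\{P:\ \sum_{e}n_e\log\frac{\hat P_e}{P_e}\le\delta\Big\},\tag{1}
$$

where $P$ ranges over kernels with the support of $\hat P$. Such sets and their ellipsoidal approximations have strong statistical optimality properties [2, 3, 4]. However, dynamic programming (DP) needs rectangularity. One therefore either accepts a conservative approximation or runs projected subgradient descent (PSD), which was believed to converge globally for every compact uncertainty set [3, 5].

Kitamura, Ghosh, Ayoub, Chu and Szepesvári [1] showed that this belief is false and that approximate policy optimization is NP-hard in general. Their work leaves open which uncertainty sets can be solved, and in particular whether (1) is one of them.

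Our main result settles this for (1), up to an absolute constant. Let $\gamma$ be the discount factor and $\mu_{\min}$ the smallest initial probability, and put

$$
H=\frac1{1-\gamma},\qquad D=\frac{H}{\mu_{\min}},\qquad \Lambda=\min\big\{|\mathcal S|,\ \sqrt H\log(2D)\big\}.\tag{2}
$$

**If every positive count is at least $10^4\delta\Lambda$, the RMDP over (1) is subgradient-dominant and can be solved to accuracy $\varepsilon$ in time polynomial in its size, $D$ and $1/\varepsilon$** (Theorem 4). No worst-case oracle is assumed. If $10^4$ is replaced by a small absolute constant, the same task is NP-hard (Theorem 2). Both statements also hold for ellipsoids and Kullback–Leibler balls.

Our second result explains why this class differs from the known tractable ones. Rectangular RMDPs and cost-robust MDPs remain tractable when independent pieces of uncertainty are combined. We prove that, unless P = NP, **they are essentially the only classes with this property** (Theorem 1). For example, one small ellipsoid is tractable, while two independent ellipsoids are NP-hard at every sufficiently small fixed radius.

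All our positive results come from one condition, *flow convexity*, which is a hidden convexity of the adversary's problem (Theorem 3). Table 1 collects the conclusions.

| Setting | Subgradient-dominant? | Result |
|---|---|---|
| One divergence budget, radius $r\le 1/(100\sqrt\Lambda)$ | Yes | Theorem 4 |
| One divergence budget, radius $r\le C/\sqrt\Lambda$ | No, and NP-hard | Theorem 2 |
| Independent blocks, all DP-compatible | Yes | Theorem 1(i) |
| Independent blocks, all with known transitions | Yes | Theorem 1(i) |
| Every other family of independent blocks | No, and NP-hard | Theorem 1(ii) |

*Table 1. Here $C$ is an absolute constant. For the region (1), $r=\sqrt{\delta/n_{\min}}$, where $n_{\min}$ is the smallest positive count.*

Section 2 fixes the setting. Section 3 states the negative results, and Section 4 proves the positive ones. Section 5 compares them with earlier work. Longer proofs are in the appendices.

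## 2 Preliminaries

**Basic notation.** We write $\Delta(X)$ for the probability simplex over $X$ and $\|\cdot\|$ for the Euclidean norm.

### 2.1 Robust MDPs

An RMDP has a finite state space $\mathcal S$, at most $A$ actions per state, a discount factor $\gamma\in(0,1)$, an initial distribution $\mu$, and a compact set $\mathcal U$ of *models* $m=(c,P)$. We write $m_s=(c(s,\cdot),P(\cdot\mid s,\cdot))$ for the part of $m$ at state $s$. A set of models is *$s$-rectangular* if it is a product over states.

In all theorems, costs lie in $[0,1]$ and $\mu_{\min}>0$. The hardness constructions start from real costs and a single initial state, and are converted at the end.

Let $\Pi$ be the set of stationary randomized policies. The occupancy $x^\pi_m(s)=\sum_t\gamma^t\Pr(s_t=s)$ lies in $[\mu_{\min},H]$. It is the unique solution $x$ of the first equation below, and it determines the total cost through the second:

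$$
x(s')=\mu(s')+\gamma\sum_{s,a}x(s)\pi(a|s)P(s'|s,a),\qquad J_m(\pi)=\sum_{s,a}x(s)\pi(a|s)c(s,a).\tag{3}
$$

The robust cost is $J_{\mathcal U}(\pi)=\max_{m\in\mathcal U}J_m(\pi)$, with minimum $J^\star$ over $\Pi$. A policy $\pi\in\Pi$ is *$\varepsilon$-optimal* if $J_{\mathcal U}(\pi)\le J^\star+\varepsilon$.

### 2.2 Divergence Budgets

Call a closed convex function $\varphi:[0,\infty)\to[0,\infty]$ *admissible* if it is $C^2$ on $[3/4,5/4]$ with $1/2\le\varphi''\le2$ there, and

$$\varphi(1)=\varphi'(1)=0,\qquad\varphi''(1)=1.$$

The standard examples are $t-1-\log t$ (likelihood), $(t-1)^2/2$ (ellipsoid) and $t\log t-t+1$ (Kullback–Leibler).

Fix a nominal model $(\hat c,\hat P)$, a compact convex $s$-rectangular set $\mathcal M$ containing it, and radii $r_e,b_{sa}\ge0$. The *budget set* is

$$
\mathcal U=\Big\{(c,P)\in\mathcal M:\ \sum_e\frac{\varphi(P_e/\hat P_e)}{r_e^2}+\sum_{s,a}\frac{(c(s,a)-\hat c(s,a))^2}{2b_{sa}^2}\le1\Big\}.\tag{4}
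$$

A coordinate with radius zero is fixed at its nominal value and omitted from the sum. We require $r_e=0$ when $\hat P_e=0$. The *radius* of $\mathcal U$ is $r=\max_er_e$; the cost radii are unrestricted.

The region (1) is the case of known costs, $\varphi(t)=t-1-\log t$, $r_e=\sqrt{\delta/n_e}$, and no side constraints $\mathcal M$.

### 2.3 Projected Subgradient Descent

By Danskin's theorem, $\partial J_{\mathcal U}(\pi)$ is the convex hull of the gradients $\nabla J_m(\pi)$ of the worst-case models. PSD takes a step against such a subgradient and projects onto $\Pi$. Following [1], define

$$
G(\pi)=\min_{g\in\partial J_{\mathcal U}(\pi)}\max_{\pi'\in\Pi}\langle g,\pi-\pi'\rangle .
$$

The RMDP is *subgradient-dominant* with constant $D$ if $J_{\mathcal U}(\pi)-J^\star\le D\,G(\pi)$ on $\Pi$. First-order optimality and the minimax theorem give $G=0$ at every local minimum. A suboptimal local minimum therefore rules out dominance with any constant.

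**Lemma 1** (Agarwal et al. [6]; see also [1]). *For every model $m$ and $\pi\in\Pi$,*

$$J_m(\pi)-\min_{\pi'}J_m(\pi')\le D\max_{\pi'}\langle\nabla J_m(\pi),\pi-\pi'\rangle.$$

*On $\Pi$, the gradient $\nabla J_m$ has norm at most $\sqrt AH^2$ and is $2AH^3$-Lipschitz.*

## 3 Where Projected Subgradient Descent Fails

### 3.1 A Dichotomy for Independent Blocks

We describe a type of uncertainty by a family of building blocks, in the way Schaefer [7] describes a satisfiability problem by its allowed constraints.

**Definition 1.** A *block* consists of finite sets of inputs $I$, actions $B$ and outputs $O$, together with a nonempty compact set $\Theta$ of pairs $\theta=(c_\theta,P_\theta)$, where $c_\theta(i,a)\in\mathbb R$ and $P_\theta(\cdot|i,a)\in\Delta(O)$.

For a family $\Gamma$ of blocks, a *$\Gamma$-RMDP* is built from copies of blocks in $\Gamma$ as follows.

- The inputs of all copies are distinct states. Each output is wired to an arbitrary state.
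- At an input, the actions are $B$ and the next state is drawn through $P_\theta$. The cost is a known cost plus $\alpha c_\theta$, where each copy has its own scale $\alpha>0$.
- All other states have known costs and transitions.
- The adversary chooses $\theta$ independently for each copy.

A block has *known transitions* if $P_\theta$ does not depend on $\theta$. It is *DP-compatible* if, for every $v\in\mathbb R^O$ and $\sigma\in\Delta(B)^I$, a single $\theta\in\Theta$ maximizes

$$\sum_a\sigma(a|i)\big[c_\theta(i,a)+\langle P_\theta(\cdot|i,a),v\rangle\big]$$

for all $i\in I$ at once. This is the weak simultaneous solvability property of Grand-Clément, Si and Wang [8], with costs included. It holds for $sa$-, $s$- and $r$-rectangular sets.

**Theorem 1** (Dichotomy). *Fix any family $\Gamma$ of blocks and a rational $\gamma\in(0,1)$.*

*(i) Suppose that all blocks in $\Gamma$ are DP-compatible, or that all have known transitions. Then every $\Gamma$-RMDP is subgradient-dominant with constant $D$.*

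*(ii) Otherwise, some $\Gamma$-RMDP has a suboptimal local minimum, and finding an $\varepsilon$-optimal policy in $\Gamma$-RMDPs is NP-hard for a constant $\varepsilon=\varepsilon(\Gamma,\gamma)>0$. Both claims hold with only two copies of blocks and with $\mu_{\min}=\Omega(1/|\mathcal S|)$.*

Part (i) is proved in Section 4.2 and part (ii) in Appendix C.2. The blocks need not be convex, finite or computable.

With two copies, the adversary's problem has constant dimension, so the hardness comes from the choice of policy. For example, take a coin with two possible biases, and a two-input block whose costs are either $(1,0)$ or $(0,1)$. The hardness result of [1] for rectangular transitions with coupled costs then holds with just two kernels and two cost functions.

The proof uses one block to disturb the flow of probability and the other to penalize any imbalance in that flow. An agent that remembers one bit about the disturbance can cancel it. Whether a stationary policy can carry this bit through a known MDP is NP-hard to decide.

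### 3.2 NP-hardness for One Large Budget

A single budget set is not a product of independent pieces, so Theorem 1 does not decide its complexity. Hardness sets in at radius of order $\Lambda^{-1/2}$.

**Theorem 2** (Hardness above the threshold). *There is an absolute constant $C$ such that the following holds for every admissible $\varphi$ and rational $\gamma\in[1/2,1)$. Consider budget sets with known costs, no side constraints, and $r\sqrt\Lambda\le C$.*

*(i) Some RMDP in this class has a suboptimal local minimum.*

*(ii) Finding an $\varepsilon$-optimal policy in this class is NP-hard, even when $1/\varepsilon$ and $D$ are polynomially bounded in $|\mathcal S|$.*

*For $\varphi(t)=t-1-\log t$, the sets can be taken of the form (1).*

The proof is in Appendix C.3. It uses a random walk to turn many small perturbations into one disturbance of constant size.

## 4 A Sufficient Condition Beyond Rectangularity

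Fix a policy $\pi$, models $m^1,\dots,m^k$ with occupancies $x_i=x^\pi_{m^i}$, and weights $\alpha\in\Delta(\{1,\dots,k\})$. Their *$\pi$-mixture* $\bar m$ is defined by

$$
\bar x(s)=\sum_i\alpha_ix_i(s),\qquad \bar m_s=\sum_i\frac{\alpha_ix_i(s)}{\bar x(s)}\,m^i_s .
$$

The equations (3) are linear in $x(s)$ and $x(s)m_s$. Averaging them gives

$$
x^\pi_{\bar m}=\bar x,\qquad J_{\bar m}(\pi)=\sum_i\alpha_iJ_{m^i}(\pi).\tag{5}
$$

**Definition 2.** The set $\mathcal U$ is *flow-convex* if it is closed under $\pi$-mixtures for every $\pi\in\Pi$.

The map $m\mapsto(x^\pi_m(s)\,m_s)_s$ is injective and sends mixtures to convex combinations. Flow convexity says that the image of $\mathcal U$ under this map is convex. It therefore suffices to check mixtures of two models.

**Theorem 3.** *If $\mathcal U$ is flow-convex, then for every $\pi\in\Pi$,*

$$
J_{\mathcal U}(\pi)-\max_{m\in\mathcal U}\min_{\pi'\in\Pi}J_m(\pi')\le D\,G(\pi).\tag{6}
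$$

*Consequently, the RMDP is subgradient-dominant with constant $D$, strong duality $J^\star=\max_m\min_\pi J_m(\pi)$ holds, and no history-dependent policy has robust cost below $J^\star$.*

*Proof.* Let $g$ attain the minimum in $G(\pi)$. Write $g=\sum_i\alpha_i\nabla J_{m^i}(\pi)$ with finitely many worst-case models $m^i$. Their $\pi$-mixture $\bar m$ lies in $\mathcal U$, and by (5) it is also a worst-case model. Its gradient need not equal $g$, but we can compare the two.

Fix $\pi'\in\Pi$ and put $\pi_t=\pi+t(\pi'-\pi)$. Let $\bar m(t)\in\mathcal U$ be the $\pi_t$-mixture of the same models with the same weights. The function

$$\Psi(t,t')=J_{\bar m(t')}(\pi_t)$$

is smooth on $[0,1]^2$ because all occupancies are positive. By (5), $\Psi(t,t)=\sum_i\alpha_iJ_{m^i}(\pi_t)$. Also $\Psi(0,t')\le J_{\mathcal U}(\pi)=\Psi(0,0)$, so $\partial_2\Psi(0,0)\le0$. Hence

$$
\langle g,\pi'-\pi\rangle=\partial_1\Psi(0,0)+\partial_2\Psi(0,0)\le\langle\nabla J_{\bar m}(\pi),\pi'-\pi\rangle .
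$$

This holds for every $\pi'$. Lemma 1 applied to $\bar m$ now gives

$$
J_{\mathcal U}(\pi)-\min_{\pi'}J_{\bar m}(\pi')\le D\max_{\pi'}\langle\nabla J_{\bar m}(\pi),\pi-\pi'\rangle\le D\,G(\pi),
$$

which proves (6).

At an optimal policy $G=0$, so (6) and weak duality give strong duality. Then (6) is subgradient dominance. Finally, in each fixed model a stationary policy is optimal among all policies. Every history-dependent policy therefore has robust cost at least $\max_m\min_\pi J_m(\pi)=J^\star$. ∎

Flow convexity also lets projected gradient ascent compute the worst-case models that PSD needs. The proof is in Appendix B.

**Corollary 1.** *If $\mathcal U$ is convex and flow-convex, an $\varepsilon$-optimal policy can be computed with $\mathrm{poly}(|\mathcal S|,A,D,1/\varepsilon)$ evaluations of $J_m(\pi)$ and its gradients, and as many Euclidean projections onto $\Pi$ and $\mathcal U$. For the projections onto $\mathcal U$, feasible points with inverse-polynomial objective error suffice.*

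### 4.1 One Small Budget

**Theorem 4** (Tractability below the threshold). *A budget set with $r\sqrt\Lambda\le1/100$ is convex and flow-convex. Hence Theorem 3 and Corollary 1 apply to it.*

For the three standard divergences and polyhedral $\mathcal M$, each projection is an explicit convex program, so the total running time is polynomial.

These sets are not equivalent to rectangular ones. Start uniformly at one of $n$ states, each of which flips an uncertain fair coin once to decide whether a unit cost is paid. With an ellipsoid of equal small radii, the excess of the robust cost over the nominal cost is $\sqrt n$ times smaller than with its rectangular hull.

A mixture uses different weights at different states, so it can leave a convex set. The next lemma shows that curvature prevents this when the weights vary little.

**Lemma 2.** *Let $\mathcal U=\{m\in\mathcal M:f(z(m))\le1\}$, where $\mathcal M$ is convex and $s$-rectangular, and $z(m)=(z_s(m_s))_s$ with each $z_s$ affine. For $m^0,m^1\in\mathcal U$, let $Z=\prod_s[m^0_s,m^1_s]$ be the product of the segments joining them. Suppose that for every such $Z$, all $m,m'\in Z$ with coordinates $z,z'$, and all $\pi$ and $s$,*

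$$
f(z')\ge f(z)+\langle\nabla f(z),z'-z\rangle+\nu\|z'-z\|^2,\qquad\|\nabla f(z)\|\le L,\qquad\Big|\frac{x^\pi_{m'}(s)}{x^\pi_m(s)}-1\Big|\le\kappa\|z'-z\|.
$$

*If $\kappa L\le\nu$, then $\mathcal U$ is flow-convex.*

*Proof.* Let $\bar m\in Z\subseteq\mathcal M$ be a $\pi$-mixture of $m^0$ and $m^1$. Put $\bar z=z(\bar m)$, $d^i=z(m^i)-\bar z$ and $w_i(s)=x_i(s)/\bar x(s)$.

By the definition of the mixture, $\sum_i\alpha_iw_i(s)d^i_s=0$ for each $s$. By (5) and the third hypothesis, $|w_i(s)-1|\le\kappa\|d^i\|$. Cauchy–Schwarz then gives

$$
\sum_i\alpha_i\langle\nabla f(\bar z),d^i\rangle=\sum_i\alpha_i\sum_s(1-w_i(s))\langle\nabla_sf(\bar z),d^i_s\rangle\ge-\kappa L\sum_i\alpha_i\|d^i\|^2 .
$$

Therefore

$$1\ge\sum_i\alpha_if(z(m^i))\ge f(\bar z)+(\nu-\kappa L)\sum_i\alpha_i\|d^i\|^2\ge f(\bar z).\qquad∎$$

The location of the threshold comes from the following bound on the relative sensitivity of occupancies. It is proved in Appendix A.

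**Lemma 3.** *Let $K$ be a stochastic matrix on $\mathcal S$ and $x^\top=\mu^\top(I-\gamma K)^{-1}$. Let $E$ have zero row sums and satisfy $|E(u,v)|\le\epsilon_uK(u,v)$. Then the derivative $\dot x$ of $x$ in direction $E$ satisfies*

$$|\dot x(s)|\le2\sqrt\Lambda\,\|\epsilon\|\,x(s)\qquad\text{for all }s.$$

*Proof of Theorem 4.* Convexity is clear. Absorb the fixed coordinates into $\mathcal M$, and use the coordinates

$$z_e=\frac{P_e/\hat P_e-1}{r_e},\qquad z_{sa}=\frac{c(s,a)-\hat c(s,a)}{b_{sa}}.$$

The constraint in (4) becomes $f(z)=\sum_j\psi_j(z_j)\le1$, where $\psi_e(t)=r_e^{-2}\varphi(1+r_et)$ and $\psi_{sa}(t)=t^2/2$.

Since $\Lambda\ge\log2$, we have $r\le1/8$. Thus $\psi_j''\in[1/2,2]$ and $\psi_j(t)\ge t^2/4$ on $[-2,2]$. By convexity, $\psi_j>1$ outside this interval. Every model in $\mathcal U$ therefore has $\|z\|\le2$.

On a set $Z$ as in Lemma 2, we get $|z_j|\le2$ for all $j$, $\|z\|\le\sqrt8$, and $\|z'-z\|\le4$. The first two hypotheses of Lemma 2 hold with $\nu=1/4$ and $L=6$.

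On $Z$ we also have $P_e\ge\frac34\hat P_e$. Along the segment from $m$ to $m'$, Lemma 3 therefore applies to $K(u,v)=\sum_a\pi(a|u)P(v|u,a)$ with $\epsilon_u=\frac43r\|z'_u-z_u\|$. Integrating,

$$
\Big|\log\frac{x^\pi_{m'}(s)}{x^\pi_m(s)}\Big|\le\frac83\,r\sqrt\Lambda\,\|z'-z\|\le\frac2{75}\|z'-z\|\le0.11 .
$$

Since $|e^t-1|\le1.1|t|$ for $|t|\le0.11$, the third hypothesis holds with $\kappa=1/30$. Finally, $\kappa L=1/5\le\nu$. ∎

Lemma 2 also covers Euclidean balls around an arbitrary kernel, where the adversary may change the support.

**Proposition 1.** *With known costs, the set of all kernels satisfying $\|P-\hat P\|\le R$ is flow-convex whenever $0<R\le(3HD\sqrt{|\mathcal S|})^{-1}$.*

*Proof.* Take $z=(P-\hat P)/R$ and $f(z)=\|z\|^2$, so that $\nu=1$ and $L=3$. Let $K,K'$ be the chains induced by $\pi$ under $P,P'$. The identity

$$(x'-x)^\top=\gamma x^\top(K'-K)(I-\gamma K')^{-1}$$

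gives $|x'(s)-x(s)|\le H^2\sqrt{|\mathcal S|}\,\|P'-P\|$. Dividing by $x(s)\ge\mu_{\min}$ yields $\kappa=RHD\sqrt{|\mathcal S|}\le1/3$. ∎

### 4.2 DP-compatible Blocks and Known Transitions

*Proof of Theorem 1(i).* It suffices to find a compact flow-convex $\bar{\mathcal U}\supseteq\mathcal U$ with $J_{\bar{\mathcal U}}=J_{\mathcal U}$ on $\Pi$. Worst-case models of $\mathcal U$ are then worst-case models of $\bar{\mathcal U}$. So $G$ for $\mathcal U$ is at least $G$ for $\bar{\mathcal U}$, and Theorem 3 gives the claim.

If all transitions are known, take $\bar{\mathcal U}=\operatorname{conv}\mathcal U$. The occupancy does not depend on the model. Hence $J_m(\pi)$ is linear in the cost, and mixtures are ordinary convex combinations.

If all blocks are DP-compatible, take $\bar{\mathcal U}=\prod_s\operatorname{conv}\{m_s:m\in\mathcal U\}$. This set is flow-convex because a mixture is a convex combination at each state. Fix $\pi$, and let $V$ be the fixed point of the monotone contraction

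$$
V(s)\mapsto\max_{m\in\mathcal U}\sum_a\pi(a|s)\big[c(s,a)+\gamma\langle P(\cdot|s,a),V\rangle\big].
$$

Every model in $\bar{\mathcal U}$ has value function at most $V$. Apply DP-compatibility to each copy, with $v(o)$ equal to $\gamma/\alpha$ times the value of $V$ at the state wired to $o$. This yields one model in $\mathcal U$ that attains all the maxima, so its value function is $V$. Thus $J_{\mathcal U}(\pi)=\langle\mu,V\rangle=J_{\bar{\mathcal U}}(\pi)$. ∎

Blocks with one input are DP-compatible, so this includes the $s$-rectangular case conjectured in [1].

## 5 Related Work and Open Questions

**Non-rectangular confidence regions.** Wiesemann, Kuhn and Rustem [2] derive likelihood regions for RMDPs and solve conservative approximations of them. Li, Sutter and Kuhn [4] compute stationary points of the evaluation problem over conditional relative entropy balls. Li, Kuhn and Sutter [3] give an inefficient globally convergent evaluation method, and an efficient one whose error grows with the degree of non-rectangularity. Kumar et al. [9] reduce evaluation over $L_p$ balls to norm maximization. The policy optimization guarantees in [3, 9] rest on the general dominance claim that [1] refutes.

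Kitamura et al. [1] obtain a unique worst case for non-rectangular sets by adding a strong regularizer, which changes the objective. To our knowledge, Theorem 4 gives the first polynomial-time global guarantee for the unregularized problem over (1).

**Hardness and classification.** Earlier hardness results treat particular families, such as polyhedral sets [2] and finite sets [1]. Grand-Clément, Si and Wang [8] characterize the sets for which DP is valid, and explicitly leave room for other algorithms. Theorem 1 gives a classification in terms of computational complexity. Theorem 4 exhibits a natural tractable class of transition uncertainty outside their characterization. The set and element states in Appendix C.1 adapt the clause and variable states of [1].

**Techniques.** Occupancy-weighted mixing is classical for policies [10], and we apply it to the adversary. Lemma 2 is in the spirit of Polyak's principle that a smooth regular image of a small ball is convex [11]. That principle alone gives neither the sharp radius nor the side constraints. The $|\mathcal S|$ part of Lemma 3 is a discounted analogue of O'Cinneide's entrywise perturbation bound [12]. Appendix B adapts the hidden-convexity argument of Zhang et al. [13] and the Moreau-envelope analyses of [14, 15].

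**Open questions.** Our algorithm is polynomial in $1/\varepsilon$, and we do not know whether $\log(1/\varepsilon)$ is possible. The sharp threshold assumes a known support and a budget that is a sum over transitions. Likelihood regions with unobserved transitions or with parameters shared across states remain open. Our hardness results concern stationary policies, as in [1]. We have not optimized any constants.

## A Proof of the Sensitivity Bound (Lemma 3)

Write $E(u,v)=\epsilon_uK(u,v)\xi(u,v)$, where $|\xi|\le1$ and $\sum_vK(u,v)\xi(u,v)=0$. Let $N=(I-\gamma K)^{-1}$ and fix $s$. Since $\dot x^\top=\gamma x^\top EN$,

$$
\frac{\dot x(s)}{x(s)}=\sum_u\epsilon_ua_u,\qquad a_u=\frac{\gamma\,x(u)}{x(s)}\sum_vK(u,v)\xi(u,v)N(v,s).
$$

We prove two bounds:

$$
\max_u|a_u|\le2,\qquad\sum_u|a_u|\le\sqrt H\log(2D).\tag{7}
$$

Together they give $\sum_ua_u^2\le4\Lambda$, and the lemma follows by Cauchy–Schwarz. To prove (7), we may flip the signs of rows of $\xi$ and assume $a_u\ge0$ for all $u$.

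**Step 1: each term.** Fix $u$, and let $T\ge0$ be the first hitting time of $u$. Define

$$
h(v)=\mathbb E_v[\gamma^T],\qquad N^\circ(v)=\mathbb E_v\sum_{t<T}\gamma^t\mathbf 1\{s_t=s\},\qquad q=\gamma\sum_vK(u,v)h(v)<1 .
$$

The strong Markov property gives

$$
N(v,s)=N^\circ(v)+h(v)N(u,s),\qquad x(u)=\frac{\langle\mu,h\rangle}{1-q},\qquad x(s)\ge\langle\mu,h\rangle N(u,s).
$$

From $N(u,s)\ge\gamma\sum_vK(u,v)N(v,s)$ we obtain

$$\gamma\sum_vK(u,v)N^\circ(v)\le(1-q)N(u,s).$$

Because $\xi(u,\cdot)$ has mean zero, we may subtract $N(u,s)$ from $N(v,s)$ in the definition of $a_u$. Thus

$$
a_u\le\frac{\gamma\,x(u)}{x(s)}\sum_vK(u,v)\big[N^\circ(v)+(1-h(v))N(u,s)\big]\le\frac{2(1-q)\,x(u)N(u,s)}{x(s)}\le2 .
$$

**Step 2: the sum.** Run the chain from $\mu$. Let $\tau$ be independent of it, with $\Pr(\tau=t)=(1-\gamma)\gamma^t$, and put $M=\sum_{t<\tau}\xi(s_t,s_{t+1})$. Then $\Pr(s_\tau=s)=(1-\gamma)x(s)\ge1/D$. Moreover,

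$$
\mathbb E[M\mathbf 1\{s_\tau=s\}]=(1-\gamma)\sum_{t,n\ge0}\gamma^{t+1+n}\sum_{u,v}\Pr(s_t=u)K(u,v)\xi(u,v)K^n(v,s)=(1-\gamma)x(s)\sum_ua_u .
$$

Hence $\sum_ua_u=\mathbb E[M\mid s_\tau=s]$.

The summands of $M$ are martingale differences bounded by one. Take $\lambda=H^{-1/2}$, so that $\lambda^2\le\log(1/\gamma)$. Hoeffding's lemma gives

$$
\mathbb Ee^{\lambda M}\le\sum_t(1-\gamma)\gamma^te^{\lambda^2t/2}\le\frac{1-\gamma}{1-\sqrt\gamma}\le2 .
$$

By Jensen's inequality,

$$\exp\Big(\lambda\sum_ua_u\Big)\le\mathbb E[e^{\lambda M}\mid s_\tau=s]\le2D.$$

This proves (7). ∎

## B Convergence Analysis (Corollary 1)

**Computing a worst case.** Fix $\pi$ and write $j(m)=J_m(\pi)=\mu^\top Nc^\pi$, where $c^\pi(s)=\sum_a\pi(a|s)c(s,a)$. A unit direction in model space changes $K$ by a matrix $E$ with $\|E\|_\infty\le\sqrt{|\mathcal S|}$, and changes $c^\pi$ by a vector $d$ with $\|d\|_\infty\le1$. The second derivative of $j$ in this direction is

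$$2\gamma^2\mu^\top NENENc^\pi+2\gamma\mu^\top NENd.$$

Since $\|N\|_\infty=H$, the function $j$ is $\ell$-smooth with $\ell=4|\mathcal S|H^3$.

Run projected gradient ascent: let $m_{k+1}$ maximize $\langle\nabla j(m_k),m-m_k\rangle-\frac\ell2\|m-m_k\|^2$ over $\mathcal U$. Using smoothness twice,

$$
j(m_{k+1})\ge j(m)-\ell\|m-m_k\|^2\qquad\text{for all }m\in\mathcal U .
$$

Take $m$ to be the $\pi$-mixture of $m_k$ with a worst-case model, giving the latter weight $\alpha$. Its weight at each state is then at most $\alpha D$. The squared diameter of the model space is at most $3|\mathcal S|A$. By (5), the gap $g_k=J_{\mathcal U}(\pi)-j(m_k)$ satisfies

$$
g_{k+1}\le(1-\alpha)g_k+\alpha^2B,\qquad B=3|\mathcal S|A\,\ell D^2 .
$$

With $\alpha=2/(k+2)$, induction gives $g_k\le4B/(k+2)$ for $k\ge1$. An additive error $\iota$ in each subproblem adds at most $k\iota$. A model within $\zeta$ of the worst case is thus found in $O(B/\zeta)$ steps.

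**Optimizing the policy.** Let $\rho=2AH^3$ and $L=\sqrt AH^2$. Run $T$ steps of PSD with step size $T^{-1/2}$, using the gradient $g_t$ of a model within $\zeta$ of the worst case for $\pi_t$. Define

$$\mathcal E(\pi)=\min_{\pi'\in\Pi}\{J_{\mathcal U}(\pi')+\rho\|\pi'-\pi\|^2\}\in[0,H].$$

Let $\hat\pi_t$ attain $\mathcal E(\pi_t)$, and put $d_t=\|\hat\pi_t-\pi_t\|$. By Lemma 1,

$$
\langle g_t,\hat\pi_t-\pi_t\rangle\le J_{\mathcal U}(\hat\pi_t)-J_{\mathcal U}(\pi_t)+\zeta+\tfrac\rho2d_t^2\le\zeta-\tfrac\rho2d_t^2 .
$$

Projection is nonexpansive, so

$$\mathcal E(\pi_{t+1})\le\mathcal E(\pi_t)+\frac{2\rho\zeta-\rho^2d_t^2}{\sqrt T}+\frac{\rho L^2}T.$$

Summing over $t$ gives

$$
\min_t\rho^2d_t^2\le\frac{H+\rho L^2}{\sqrt T}+2\rho\zeta .
$$

First-order optimality of $\hat\pi_t$ gives $G(\hat\pi_t)\le2\rho d_t\sqrt{2|\mathcal S|}$. Theorem 3 and Lipschitz continuity then give

$$J_{\mathcal U}(\pi_t)-J^\star\le\big(L+2\rho D\sqrt{2|\mathcal S|}\big)d_t.$$

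With polynomially large $T$ and $1/\zeta$, where $\zeta\le\varepsilon/2$, some iterate is therefore $\varepsilon/2$-optimal. The iterate with the smallest computed robust cost is $\varepsilon$-optimal. ∎

## C Proofs of NP-hardness and PSD Failure

### C.1 A Common Reduction

A *frame* is an RMDP with one missing part. It has three components.

- A *source* contains the initial state and can be left only through two junction states $j_0,j_1$.
- A *sink* is entered at two states $\mathrm{out}_0,\mathrm{out}_1$ and is never left.
- From $j_b$, with probability $1/2$ the process goes through three auxiliary states to $\mathrm{out}_b$. Otherwise it moves to a state $\mathrm{in}_b$. These moves are known and free.

The missing part is a *channel*: a known MDP that takes the process from $\mathrm{in}_0$ or $\mathrm{in}_1$ to $\mathrm{out}_0$ or $\mathrm{out}_1$ in exactly three steps. The policy in the channel determines $u_b=\Pr(\mathrm{out}_1\mid\mathrm{in}_b)$. Let $\sigma$ denote the policy elsewhere.

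Fix $\sigma$ and a model. Let $C_{\rm src}$ be the discounted cost in the source. Let $F$ be the discounted probability of reaching a junction, and let $q$ be the share of $F$ due to $j_1$. Let $V$ be the value function in the sink. The cost outside the channel is

$$
C_{\rm src}+\gamma^4F\,W(p),\qquad W(p)=(1-p)V(\mathrm{out}_0)+pV(\mathrm{out}_1),\qquad p=\frac{u_0+q(1+u_1-u_0)}2 .\tag{8}
$$

Let $\Phi(\sigma,u)$ be its maximum over models. We will use two consequences of (8):

$$
u=(1,0)\ \Longrightarrow\ p=\tfrac12,\qquad\qquad u_0-u_1\le\tfrac9{10}\ \Longrightarrow\ \frac{\partial p}{\partial q}\ge\tfrac1{20}.\tag{9}
$$

The frame has *gap* $\eta>0$ if the following conditions hold.

- **(F1)** $\Phi(\sigma,(1,0))\le\eta$ for some $\sigma$.
- **(F2)** $\Phi(\sigma,u)\ge5\eta$ for all $\sigma$ whenever $u_0-u_1\le9/10$.
- **(F3)** For some $\omega>0$, each $\mathrm{in}_b$ is reached with discounted probability at least $\omega$, under every policy and model.

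We use Håstad's theorem on set splitting [16]. Given a list of four-element subsets of a finite set, it is NP-hard to distinguish two cases: some two-coloring splits every subset, or no two-coloring splits more than $9/10$ of them.

**Lemma 4.** *Suppose a frame has gap $\eta$.*

*(a) There are a six-state channel and $\eta'>0$ such that every continuous $\tilde J$ with $|\tilde J-J_{\mathcal U}|\le\eta'$ on $\Pi$ has a suboptimal local minimum.*

*(b) From a set-splitting instance of size $n$, one can build in polynomial time a cost-free channel with $O(n)$ states and the following property. If $|\tilde J-J_{\mathcal U}|\le\eta$ on $\Pi$, then any $\eta$-optimal policy for $\tilde J$ decides the instance in polynomial time.*

*Proof.* (a) The states are $(l,b)$ for $l\in\{1,2,3\}$ and $b\in\{0,1\}$, with $\mathrm{in}_b=(1,b)$. For $l\le2$ there are two actions:

- *keep* costs $\beta=\eta/2$ and moves to $(l+1,b)$;
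- *scramble* is free and moves to $(l+1,b')$ for a uniform bit $b'$.

At $(3,b)$ the agent chooses the exit. Keeping twice and exiting to $\mathrm{out}_{1-b}$ gives $u=(1,0)$. So $J^\star\le2\eta$ by (F1).

Let $k_l$ be the average of the two keep probabilities in layer $l$. Then $|u_1-u_0|\le k_1k_2$. By (F3), each first-layer state has occupancy at least $\omega$, and each second-layer state at least $\gamma\omega/2$. The channel therefore costs at least $\beta\gamma\omega(k_1+k_2)$ in every model.

Let $\Phi_0$ be the minimum of $\Phi(\sigma,u)$ over all $\sigma$ and all $u$ with $u_0=u_1$. Some policy with $k_1=k_2=0$ has robust cost $\Phi_0$. By (8), $\Phi$ is Lipschitz in $u$, with a constant $L$ independent of $\sigma$. For a small fixed $t\in(0,1)$, every policy with $k_1+k_2=t$ thus satisfies

$$
J_{\mathcal U}\ge\Phi_0-Lt^2+\beta\gamma\omega t>\Phi_0 .
$$

Choose $\eta'$ smaller than both $\eta$ and half of this margin. A minimizer of $\tilde J$ over $\{k_1+k_2\le t\}$ then has $k_1+k_2<t$, so it is a local minimum on $\Pi$. Since $k_1k_2\le1/4$ there, (F2) shows that its value is at least $4\eta$. But $\min\tilde J\le3\eta$.

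(b) From $\mathrm{in}_b$, move to a state $(b,X)$, where $X$ is a uniformly random subset from the list. There the agent picks an element $v\in X$ and moves to a state $v$, which is shared by all $b$ and $X$. At $v$ it chooses the exit. Let $y_v$ be its probability of choosing $\mathrm{out}_1$.

Suppose a coloring splits all subsets. Let $y$ be that coloring, and at $(b,X)$ pick an element of color $1-b$. Then $u=(1,0)$, so $\min\tilde J\le2\eta$. Any $\eta$-optimal policy for $\tilde J$ has $J_{\mathcal U}\le4\eta$. By (F2), it has $u_0-u_1>9/10$.

In the other case, every policy satisfies

$$
u_0-u_1\le\mathbb E_X\Big[\max_{v\in X}y_v-\min_{v\in X}y_v\Big]=\int_0^1\Pr_X\big(\{v:y_v>t\}\text{ splits }X\big)\,dt\le\frac9{10}.
$$

Computing $u_0-u_1$ from the policy distinguishes the two cases. ∎

**Normalization.** Suppose all costs lie in $[-R,R]$. Mixing the initial distribution with the uniform one, with weight $w$, changes $J_{\mathcal U}$ by at most $2wRH$. Lemma 4 allows such a perturbation, so we can give $\mu$ full support. The map $c\mapsto(c+R)/(2R)$ then puts costs in $[0,1]$ and divides all gaps by $2R$. It preserves both $\Gamma$-RMDPs and budget sets with known costs.

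### C.2 Proof of Theorem 1(ii)

The family $\Gamma$ contains a block that is not DP-compatible and a block with uncertain transitions, possibly the same one. We use one copy of each to build a fixed frame with positive gap. Lemma 4 and normalization then give the theorem, since $\eta$ and $R$ are constants.

**The sink.** Let $(v,\sigma^\circ)$ witness that the first block $\Theta$ is not DP-compatible. Put

$$Q_\theta(i,a)=c_\theta(i,a)+\langle P_\theta(\cdot|i,a),v\rangle,$$

and let $\theta_i$ maximize $\sum_a\sigma^\circ(a|i)Q_\theta(i,a)$.

Use this block with scale $1$ and known costs $-Q_{\theta_i}(i,a)$. Wire output $o$ to a state that charges $v(o)/\gamma$ and then moves to a free absorbing state. If the block is entered with distribution $\lambda\in\Delta(I)$, its optimal robust cost is the continuous function

$$
h(\lambda)=\min_\sigma\max_{\theta\in\Theta}\sum_{i,a}\lambda_i\sigma(a|i)\big[Q_\theta(i,a)-Q_{\theta_i}(i,a)\big].
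$$

At the vertex $i$, choosing $\theta=\theta_i$ shows that $h\ge0$. At the uniform distribution $\bar\lambda$, take $\sigma=\sigma^\circ$. Each input then contributes a nonpositive term, and no $\theta$ makes all the terms zero. By compactness, $h(\bar\lambda)<0$.

Choose $0<t<-h(\bar\lambda)$, and let $\lambda^\star$ minimize $h(\lambda)-t\|\lambda\|^2$. This function is at least $-t$ at the vertices and below $-t$ at $\bar\lambda$. So $\lambda^\star$ is not a vertex, and it is the midpoint of two distinct points $\lambda^0,\lambda^1\in\Delta(I)$. Minimality gives

$$
h(\lambda)\ge\ell(\lambda)+t\|\lambda-\lambda^\star\|^2,\qquad\ell(\lambda)=h(\lambda^\star)+2t\langle\lambda^\star,\lambda-\lambda^\star\rangle .
$$

Let $\mathrm{out}_b$ charge $-\gamma\ell(\lambda^b)$ and move to an input drawn from $\lambda^b$. With $\chi=\gamma t\|\lambda^1-\lambda^0\|^2>0$,

$$
\min_\sigma\max_\theta W(p)=\gamma\,(h-\ell)\big((1-p)\lambda^0+p\lambda^1\big)\ge\chi\big(p-\tfrac12\big)^2,\tag{10}
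$$

and the left side is zero at $p=1/2$.

**The source.** In the second block, choose $i,a,o$ and $\theta^+,\theta^-$ with

$$d=P_{\theta^+}(o|i,a)-P_{\theta^-}(o|i,a)>0.$$

Start at input $i$. Give action $a$ known cost $0$ and all other actions known cost $1$. Wire $o$ to a state $y_1$ and all other outputs to a state $y_0$. From $y_b$, move at no cost to $j_b$ with probability $3/4$, and to $j_{1-b}$ otherwise. Then $F=\gamma^2$ and $q=\frac14+\frac12\Pr(o)$, so (F3) holds.

Define $\eta$ by

$$6\eta=\min\{d/4,\ \gamma^6\chi(d/160)^2\},$$

and choose the scale $\alpha$ of this copy so that $\alpha|c_\theta|\le\eta/2$ everywhere.

**The gap.** Play $a$ in the source, and in the sink play a minimizer of (10) at $p=1/2$. By (9), this gives $\Phi(\sigma,(1,0))\le\eta/2$.

Now let $u_0-u_1\le9/10$, and let $w$ be the probability of not playing $a$. In every model, $C_{\rm src}\ge w-\eta/2$. The adversary chooses the sink parameter independently of the source parameter, so (10) applies to any resulting $p$.

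- If $w\ge d/4$, then $\Phi\ge d/4-\eta/2\ge5.5\eta$.
- If $w<d/4$, the probabilities of $o$ under $\theta^+$ and $\theta^-$ differ by at least $(1-w)d-w\ge d/2$. By (9), the two values of $p$ differ by at least $d/80$. One of them has $|p-\frac12|\ge d/160$, and (10) gives $\Phi\ge5.5\eta$.

Finally, round the finitely many known costs and probabilities in the sink to rationals, changing $\Phi$ uniformly by at most $\eta/2$. Then (F1) and (F2) hold. ∎

### C.3 Proof of Theorem 2

Let $k$ be a perfect square, $r=200/\sqrt k$ and $\xi=10^{-4}$. Take $k$ large enough that $r\le1/8$ and $|\varphi''-1|\le\xi$ on $[1-2r,1+2r]$. Each uncertain state below has one action and two successors, each with nominal probability $1/2$ and radius $r$. All other radii are zero for now.

**The source.** The source is a free random walk on $\{-k,\dots,k\}$ started at $0$, with $j_0=-k$ and $j_1=k$. In every feasible model its step probabilities are at least $3/8$, so (F3) holds.

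Consider the model in which every upward probability is $(1+1/k)/2$, and its mirror image. They have three properties.

1. Since $\varphi(1+t)\le t^2$ for $|t|\le1/4$, each uses budget at most $4k/(r^2k^2)=\xi$.
2. Reflecting paths shows that the discounted probabilities of the two exits have ratio $((k+1)/(k-1))^k\ge e^2>7$. So one model has $q\ge7/8$, and the other has $q\le1/8$.
3. Both have $F\ge e^{-3k/\sqrt H}$.

For the third property, the exit time is stochastically at most the time an unrestricted symmetric walk needs to reach $+k$. Hence

$$F\ge\Big(\frac{\gamma}{1+\sqrt{1-\gamma^2}}\Big)^k.$$

For $\gamma\ge1/2$ we have $\log(1/\gamma)+\sqrt{1-\gamma^2}\le2/H+\sqrt{2/H}\le3/\sqrt H$, which gives the bound.

**The sink.** The state $\mathrm{out}_b$ charges $-c_\ast$, where $c_\ast=0.7072$. With probability $(1+rz_b)/2$ it moves to a state charging $1/(\gamma r)$, and otherwise to a state charging $-1/(\gamma r)$. Both then move to a free absorbing state. Thus

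$$
W(p)=(1-p)z_0+pz_1-c_\ast .
$$

Feasible models have $|z_b|\le2$. In that range, the budget used by the sink lies between $(1-\xi)\|z\|^2$ and $(1+\xi)\|z\|^2$.

**The gap.** If $u=(1,0)$, then $p=1/2$, and every model has $W\le(2(1-\xi))^{-1/2}-c_\ast<0$. So $\Phi\le0$.

If $u_0-u_1\le9/10$, then by (9) one of the two biased walks has $|p-\frac12|\ge3/160>1/60$. For this walk,

$$(1-p)^2+p^2\ge\tfrac12\big(1+\tfrac1{900}\big).$$

The remaining budget allows every $z$ with $\|z\|^2\le(1-\xi)/(1+\xi)$. Choosing $z$ parallel to $(1-p,p)$ gives

$$
W(p)\ge\sqrt{\frac12\Big(1+\frac1{900}\Big)\frac{1-\xi}{1+\xi}}-c_\ast>2\xi .
$$

The frame therefore has gap $\eta=\frac25\,\xi\,\gamma^4e^{-3k/\sqrt H}$.

**Proof of (i).** Insert the channel of Lemma 4(a) and normalize. The RMDP has $2k+18\le3k$ states, so $r\sqrt\Lambda\le200\sqrt3$.

**Proof of (ii).** Take a set-splitting instance of size $n$. By repeating its list, we may assume that $n$ exceeds any fixed constant. Let $k$ be the least perfect square with $k\ge\sqrt H\log(nH)$. Then $k$ is large enough for the construction, and $k\le4\sqrt H\log(nH)$. In particular, $e^{-3k/\sqrt H}\ge(nH)^{-12}$.

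Insert the channel of Lemma 4(b). The number of states, the cost bound $R$ and $1/\eta$ are all $(nH)^{O(1)}$, with absolute constants. Normalize using a rational mixing weight between $\eta/(8RH)$ and $\eta/(4RH)$. This perturbs the objective by at most $\eta/2$.

The resulting $D$ and $1/\varepsilon$ are $(nH)^{O(1)}$. Hence $\Lambda\le\sqrt H\log(2D)=O(k)$, and $r\sqrt\Lambda$ is bounded by an absolute constant.

**Likelihood regions.** To obtain a set of the form (1), take $\delta=200^2$ and count $k$ on each uncertain transition. On every other row, take integer counts proportional to $\hat P$, large enough that their radii are at most some $r'\le r$.

In any feasible model, these rows are within $2r'$ of their nominal values in $\ell_1$ norm. Resetting them to their nominal values gives a model of the original set. The robust cost before rescaling therefore changes by at most $2r'RH^2$. Lemma 4 absorbs this change when $r'$ is small enough, and in (ii) an inverse-polynomial $r'$ suffices. ∎
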